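\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\re}{Re}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Runge's method on modular curves using Siegel units with real exponents}
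\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18; Secondary 11G16}

\begin{abstract}
Let $X_G$ be the modular curve of a subgroup $G$ of $\GL_2(\ZZ/N\ZZ)$ and let $\mu$ be its degree over the $j$-line. Zywina proved that, under Runge's condition, the $j$-invariant of an $S$-integral point of $X_G$ has height at most $4(\mu+4)^4\log N$. We give a short proof, which also lowers the bound to $120\mu\log N$. It applies the product formula to a single product of Siegel units with real exponents. The exponents are given explicitly by M\"obius and Fourier inversion.
\end{abstract}

\maketitle

\section{Introduction}

Let $N>2$ be an integer and let $G\subseteq\GL_2(\ZZ/N\ZZ)$ be a subgroup with $-I\in G$. Write $X_G$ for its modular curve, a curve over $K_G:=\QQ(\zeta_N)^{\det G}$ whose definition is recalled in \S\ref{S:background}. The poles of the map $j\colon X_G\to\PP^1_{K_G}$ are the \textsf{cusps}, and removing them leaves an affine curve $Y_G$.

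Let $K$ be a number field containing $K_G$, and let $\mathfrak c_{G,K}$ count the $\Gal(\Kbar/K)$-orbits of cusps. Let $S$ be a finite set of places of $K$ that includes the infinite ones, with ring of $S$-integers $\OO_{K,S}$. \textsf{Runge's condition} is the inequality $|S|<\mathfrak c_{G,K}$. When it holds, Bilu and Parent \cite[Theorem~1.2]{BP} bounded the absolute logarithmic height of $j(P)$, for $P\in Y_G(K)$ with $j(P)\in\OO_{K,S}$, by
\[
36\,|S|^{|S|/2+1}\,(N^2|G|/2)^{|S|}\log(2N).
\]
Zywina \cite[Theorem~1.1]{Zyw} removed the dependence on $|S|$. With $\mu$ the degree of $j\colon X_G\to\PP^1_{K_G}$, he obtained
\begin{equation}\label{E:Zywina}
h(j(P))\leq 4(\mu+4)^4\log N\qquad\text{and}\qquad h(j(P))\leq N^{12}\log N.
\end{equation}
The purpose of this note is to give a short proof of (\ref{E:Zywina}). The argument yields a bound that is linear in $\mu$.

\begin{thm}\label{T:main}
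Let $N>2$, let $G\subseteq \GL_2(\ZZ/N\ZZ)$ be a subgroup with $-I\in G$, and let $\mu$ be the degree of $X_G$ over the $j$-line. Let $K\supseteq K_G$ be a number field and let $S$ be a set of places of $K$ that includes the infinite ones and has $|S|<\mathfrak c_{G,K}$. Then every $P\in Y_G(K)$ with $j(P)\in\OO_{K,S}$ satisfies
\[
h(j(P))\leq 120\,\min\{\mu,\,N^2/2\}\,\log N.
\]
\end{thm}

\begin{remark}\hfill
\begin{enumerate}
\item[(i)] Both inequalities in (\ref{E:Zywina}) follow, because $120\mu\leq 4(\mu+4)^4$ and $60N^2\leq N^{12}$.
\item[(ii)] The proof quotes only classical facts about the modular function field, Siegel units and the function $j$. They are all stated in \S\ref{S:background}. No result of \cite{Zyw} is used.
\end{enumerate}
\end{remark}

\subsection{Overview}

The outline is that of Bilu and Parent. Each place where $j(P)$ is large gives a cusp near $P$, and Runge's condition says that these cusps miss some Galois orbit. One takes a product of Siegel units that has a pole at each of the nearby cusps and applies the product formula to its value at $P$. In \cite{BP} the exponents are integers, found by solving a linear system of size up to $|S|$, and this makes the bound exponential in $|S|$.

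Zywina avoids this loss by giving up units. He builds an auxiliary function from the Riemann--Roch theorem, Khuri-Makdisi's theorem on Eisenstein series of weight $1$, and Siegel's lemma. He must then estimate its Fourier coefficients, and treat separately the case where its value at $P$ equals its value at a cusp.

We keep the units and let the exponents be \emph{real}. The logarithmic product formula is linear, so it applies just as well, and there are no denominators to clear. We can therefore prescribe the orders at the cusps exactly. If the exponents are the Fourier coefficients of a function $F$ on $(\ZZ/N\ZZ)^2$, then the order at the cusp given by a vector $x$ is proportional to $\sum_{n\geq1}F(nx)/n^2$. So M\"obius inversion produces the $F$ that we need, and it is bounded by an absolute constant. The errors in the local estimates then add up to $O(\log N)$. Since units do not vanish on $Y_G$, there is no second case.

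The tools are old. The orders of Siegel units at the cusps were studied through Fourier analysis by Kubert and Lang \cite[Chapter~2]{KL}; see \cite{Bru26} for recent work on the resulting determinants. Modular units with complex exponents, attached to functions of sum zero, are familiar from the study of regulators \cite[\S3.3]{Bru05}. Our M\"obius inversion is the one that Hecke \cite{Hecke} used for Eisenstein series of level $N$. What we add is the use of these exponents in Runge's method, and the estimate of \S\ref{SS:infinite} that bounds the error in terms of $\max|F|$.

We collect background in \S\ref{S:background}, and in \S\ref{S:expansions} we describe the values of the Siegel units above $P$ at each place. The properties of the exponents are stated in \S\ref{S:exponents}. From them we deduce Theorem~\ref{T:main} in \S\ref{S:main proof}, and we prove them in \S\ref{S:exponents proof}.

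\subsection{Notation}

Set $\zeta=\zeta_N:=e^{2\pi i/N}$. For $\tau$ in the upper half-plane $\calH$, set $q_N:=e^{2\pi i\tau/N}$ and $q:=q_N^N$. Let $V$ be the group of column vectors in $(\ZZ/N\ZZ)^2$, let $W\subseteq V$ be the set of vectors of order $N$, and let $e_1\in W$ be the first standard basis vector. Let $\Lambda$ be the set of nonzero row vectors in $(\ZZ/N\ZZ)^2$. The M\"obius function is written $\mob$.

We embed $\Kbar$ in $\CC$ over $K_G$ and put $\Gal_K:=\Gal(\Kbar/K)$. The character $\chi\colon\Gal_K\to(\ZZ/N\ZZ)^\times$ is defined by $\sigma(\zeta)=\zeta^{\chi(\sigma)}$.

For a place $p\leq\infty$ of $\QQ$, let $\CC_p$ be the completed algebraic closure of $\QQ_p$, with its usual absolute value $|\cdot|_p$; thus $\CC_\infty=\CC$. For finite $p$, we fix a primitive $N$-th root of unity in $\CC_p$ and call it $\zeta$ too. When a place $v$ of $K$ is under discussion, $p$ denotes the place below it. We choose an embedding $\iota_v\colon\Kbar\to\CC_p$ inducing $v$ and write $|z|_v:=|\iota_v(z)|_p$. With $n_v:=[K_v:\QQ_p]/[K:\QQ]$, we have $\sum_{v|p}n_v=1$, and $h(z)=\sum_v n_v\log\max\{1,|z|_v\}$ for $z\in K$.

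\section{Background: modular curves and Siegel units}\label{S:background}

\subsection{Modular curves}

Let $\calF_N$ be the field of modular functions of level $N$ whose expansions lie in $\QQ(\zeta)(\!(q_N)\!)$. By \cite[Theorem~6.6 and Proposition~6.9]{Shi}, the group $\GL_2(\ZZ/N\ZZ)$ acts on the right on $\calF_N$, with fixed field $\QQ(j)$, as follows. If $A$ is the reduction of $\gamma\in\SL_2(\ZZ)$, then $f*A=f\circ\gamma$. The matrix $\mat100d$ applies $\zeta\mapsto\zeta^d$ to the coefficients of the expansion.

As in \cite{Zyw}, $X_G$ is the smooth projective curve over $K_G$ with function field $\calF_N^G$. We have $\mu=[\SL_2(\ZZ/N\ZZ):G\cap\SL_2(\ZZ/N\ZZ)]$. Let $R$ be the integral closure of $\QQ[j]$ in $\calF_N$. It is a finitely generated $\QQ$-algebra, it consists of the functions holomorphic on $\calH$, and $Y_G=\Spec R^G$.

\subsection{Cusps}

Every cusp of $X_G$ has the form $A\cdot\infty$ with $A\in\SL_2(\ZZ/N\ZZ)$. The value of $f\in\calF_N^G$ at this cusp, possibly infinite, is obtained by setting $q_N=0$ in $f*A$. Define the group
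\[
H:=\{A\in G:\det A\in\chi(\Gal_K)\}.
\]

\begin{lemma}\label{L:orbits}
The group $H$ has at least $\mathfrak c_{G,K}$ orbits on $W$. Each orbit $\Omega$ satisfies $\Omega=-\Omega$ and $|W|/|\Omega|\leq\min\{\mu,N^2/2\}$.
\end{lemma}

\begin{proof}
Suppose that $A,A'\in\SL_2(\ZZ/N\ZZ)$ satisfy $BA'e_1=Ae_1$ for some $B\in H$. Then $BA'=A\mat100d\mat1b01$ for some $b$, where $d=\det B=\chi(\sigma)$ for some $\sigma\in\Gal_K$. For $f\in\calF_N^G$, we get
\[
f*A'=f*(BA')=(f*A)*\mat100d*\mat1b01.
\]
The last matrix only replaces $q_N$ by $\zeta^bq_N$, so $f(A'\cdot\infty)=\sigma(f(A\cdot\infty))$. As $f$ is arbitrary, $A'\cdot\infty=\sigma(A\cdot\infty)$. Cusps in different Galois orbits thus give vectors in different $H$-orbits, which proves the first claim.

Since $-I\in H$ and $N>2$, we have $\Omega=-\Omega$ and $|\Omega|\geq2$; hence $|W|/|\Omega|\leq N^2/2$. The group $\SL_2(\ZZ/N\ZZ)$ is transitive on $W$ and has a subgroup of index $\mu$ contained in $H$. So $\mu$ translates of $\Omega$ cover $W$.
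\end{proof}

\subsection{Siegel units}

Let $B_2(y)=y^2-y+1/6$. For $a=(r,s)\in\Lambda$ with $0\leq r<N$, the $12N$-th power of the Siegel function of index $a/N$ is
\begin{equation}\label{E:Siegel}
u_a=\zeta^{6rs}\,q_N^{6N^2B_2(r/N)}
\prod_{\substack{m\geq0\\ m\equiv r\bmod N}}(1-\zeta^sq_N^m)^{12N}
\prod_{\substack{m\geq1\\ m\equiv -r\bmod N}}(1-\zeta^{-s}q_N^m)^{12N}.
\end{equation}
We quote from \cite[Chapter~2, \S1]{KL} that $u_a\in\calF_N$ and that
\begin{equation}\label{E:action}
u_a*A=u_{aA}\qquad\text{for all }A\in\GL_2(\ZZ/N\ZZ);
\end{equation}
see also \cite[\S2.2 and \S4.2]{BP}. By (\ref{E:Siegel}), $u_a$ has no zeros or poles on $\calH$ and its expansion lies in $\ZZ[\zeta](\!(q_N)\!)$. The product of all the $u_a$ lies in $\QQ(j)$ by (\ref{E:action}), so it is a rational constant. Its leading coefficient can be read off using $\prod_{s=1}^{N-1}(1-\zeta^s)=N$, and we get
\begin{equation}\label{E:product}
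\prod_{a\in\Lambda}u_a=\pm N^{12N}.
\end{equation}

\subsection{The function $j$}\label{SS:j}

Let $J(q)=q^{-1}+744+\cdots\in\ZZ(\!(q)\!)$ be the expansion of $j$, and set $\rho:=e^{-\pi\sqrt3}<0.0044$. Define
\[
U_\infty:=\{t\in\CC:0<|t|^N\leq\rho\}\qquad\text{and}\qquad U_p:=\{t\in\CC_p:0<|t|_p<1\}\quad(p<\infty).
\]
Every complex number is of the form $J(t^N)$ with $t\in U_\infty$, as one sees from the standard fundamental domain. For finite $p$, every $z\in\overline{\QQ}_p$ with $|z|_p>1$ is of the form $J(t^N)$ with $t\in U_p$ \cite[Chapter~V, Lemma~5.1]{Sil}. For $t\in U_p$, we have
\begin{equation}\label{E:j}
\max\{1,|J(t^N)|_p\}\leq
\begin{cases}
|t|_p^{-N}&\text{if }p<\infty,\\
13\,|t|_p^{-N}&\text{if }p=\infty.
\end{cases}
\end{equation}
The first case is clear. The second follows from the bound $|J(q)-q^{-1}-744|\leq330000|q|$ for $0<|q|\leq0.005$ \cite[Proposition~2.1]{BP}.

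\section{Expansions at the cusps}\label{S:expansions}

To pass from a point of $Y_G$ to the products (\ref{E:Siegel}), we only need a standard fact on rings of invariants, cf.~\cite[Chapter~V, \S2.2]{Bou}.

\begin{lemma}\label{L:conjugate}
Let a finite group $\Gamma$ act on a commutative ring $C$ that is finitely generated over $C^\Gamma$. Let $\phi$ and $\psi$ be homomorphisms from $C$ to a field that agree on $C^\Gamma$. Then there is an $A\in\Gamma$ such that $\phi(f)=\psi(f*A)$ for all $f\in C$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\dots,f_n$. The polynomial $\prod_{A\in\Gamma}\big(T-\sum_i(f_i*A)T_i\big)$ has coefficients in $C^\Gamma$, so it has the same image under $\phi$ and $\psi$. By unique factorization, $T-\sum_i\phi(f_i)T_i=T-\sum_i\psi(f_i*A)T_i$ for some $A$.
\end{proof}

Now take a point $P\in Y_G(K)$, viewed as a homomorphism $R^G\to K$. Since $R$ is integral over $R^G$, it extends to a homomorphism $Q\colon R\to\Kbar$. Set $z_a:=Q(u_a)$ for $a\in\Lambda$. These numbers are nonzero by (\ref{E:product}).

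\begin{prop}\label{P:values}\hfill
\begin{enumerate}
\item[(i)] For each $\sigma\in\Gal_K$, there is an $A\in H$ such that $\sigma(z_a)=z_{aA}$ for all $a\in\Lambda$.
\item[(ii)] If $v$ is a finite place of $K$ with $|j(P)|_v\leq1$, then $|z_a|_v\leq1$ for all $a\in\Lambda$, and $\prod_a|z_a|_v=|N|_p^{12N}$.
\item[(iii)] For every other place $v$ of $K$, there are $t_v\in U_p$ and $A_v\in\GL_2(\ZZ/N\ZZ)$ such that $|j(P)|_v=|J(t_v^N)|_p$ and $|z_a|_v=|u_{aA_v}(t_v)|_p$ for all $a\in\Lambda$. Here $u_a(t)$ denotes the value of (\ref{E:Siegel}) at $q_N=t$.
\end{enumerate}
\end{prop}

\begin{proof}
The maps $\sigma\circ Q$ and $Q$ agree on $R^G$. By Lemma~\ref{L:conjugate}, some $A\in G$ satisfies $\sigma(Q(f))=Q(f*A)$ for all $f\in R$. Taking $f=\zeta$ shows that $\det A=\chi(\sigma)$, so $A\in H$. Taking $f=u_a$ gives (i).

The ring $C:=\ZZ[j,u_a:a\in\Lambda]\subseteq R$ is stable under $\Gamma:=\GL_2(\ZZ/N\ZZ)$. An element of $C^\Gamma$ lies in $R\cap\QQ(j)=\QQ[j]$, and its expansion has coefficients in $\ZZ[\zeta]\cap\QQ=\ZZ$. Since $J\in q^{-1}+\ZZ[\![q]\!]$, it follows that $C^\Gamma=\ZZ[j]$. In particular, each $z_a$ is integral over $\ZZ[j(P)]$. Together with (\ref{E:product}), this gives (ii).

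For (iii), use \S\ref{SS:j} to choose $t_v\in U_p$ with $J(t_v^N)=\iota_v(j(P))$. The expansions of the elements of $C$ converge at $q_N=t_v$. So $\iota_v\circ Q$ and evaluation at $t_v$ are two homomorphisms $C\to\CC_p$ that agree on $\ZZ[j]=C^\Gamma$. Now apply Lemma~\ref{L:conjugate} and (\ref{E:action}).
\end{proof}

\section{Properties of the exponents}\label{S:exponents}

Define $\varepsilon_\infty:=83\log N$, and $\varepsilon_p:=33\log|N|_p^{-1}$ for finite $p$. Thus $\sum_{p\leq\infty}\varepsilon_p=116\log N$. The next theorem, proved in \S\ref{S:exponents proof}, supplies our auxiliary function. Informally, $\prod_a u_a^{c_a/12N}$ has size about $|q|^{-\delta}$ near each cusp outside $\Omega$.

\begin{thm}\label{T:exponents}
Let $\Omega$ be a subset of $W$ with $\Omega=-\Omega$, and set $\delta:=|\Omega|/|W|$. There are real numbers $c_a$, $a\in\Lambda$, with the following properties.
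\begin{enumerate}
\item[(a)] We have $|c_a|\leq33$, and $c_{aA}=c_a$ for every $A\in\GL_2(\ZZ/N\ZZ)$ with $A\Omega=\Omega$.
\item[(b)] For every $p\leq\infty$, every $t\in U_p$ and every $A\in\GL_2(\ZZ/N\ZZ)$ with $Ae_1\notin\Omega$, we have
\[
\bigg|\frac1{12N}\sum_{a\in\Lambda}c_a\log|u_{aA}(t)|_p-\delta\log|t|_p^{-N}\bigg|\leq\varepsilon_p.
\]
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{T:main}}\label{S:main proof}

Let $S_0\subseteq S$ consist of the infinite places and the finite places $v$ with $|j(P)|_v>1$. Take the numbers $z_a$, and for $v\in S_0$ the pairs $(t_v,A_v)$, from Proposition~\ref{P:values}. Since $|S_0|<\mathfrak c_{G,K}$, Lemma~\ref{L:orbits} gives an $H$-orbit $\Omega\subseteq W$ that contains none of the vectors $A_ve_1$ with $v\in S_0$. Let $\delta$ and $c_a$ be as in Theorem~\ref{T:exponents} for this orbit. For each place $v$ of $K$, define
\[
\Phi_v:=\frac1{12N}\sum_{a\in\Lambda}c_a\log|z_a|_v.
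\]
Any two extensions of $v$ to $\Kbar$ differ by an element of $\Gal_K$. So by Proposition~\ref{P:values}(i) and Theorem~\ref{T:exponents}(a), $\Phi_v$ does not depend on the chosen extension. Write down the product formula for each $z_a$ in a finite extension of $K$ containing all of them, add these with weights $c_a/12N$, and collect the places above each $v$. This gives
\begin{equation}\label{E:product formula}
\sum_v n_v\Phi_v=0.
\end{equation}

For $v\notin S_0$, Proposition~\ref{P:values}(ii) and $|c_a|\leq33$ give $\Phi_v\geq-\varepsilon_p$. For $v\in S_0$, Proposition~\ref{P:values}(iii) and Theorem~\ref{T:exponents}(b) give $\Phi_v\geq\delta\log|t_v|_p^{-N}-\varepsilon_p$. Substituting in (\ref{E:product formula}), we find that
\[
\delta\sum_{v\in S_0}n_v\log|t_v|_p^{-N}\leq\sum_{p\leq\infty}\varepsilon_p=116\log N.
\]
Only the places in $S_0$ contribute to the height of $j(P)$, so (\ref{E:j}) yields
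\[
h(j(P))\leq116\,\delta^{-1}\log N+\log13\leq120\,\delta^{-1}\log N.
\]
Finally, $\delta^{-1}\leq\min\{\mu,N^2/2\}$ by Lemma~\ref{L:orbits}. \qed

\section{Proof of Theorem~\ref{T:exponents}}\label{S:exponents proof}

\subsection{The exponents}

Let $D:=\mathbf 1_\Omega-\delta\mathbf 1_W$, where $\mathbf 1_\Omega$ and $\mathbf 1_W$ are indicator functions on $V$. The function $D$ is even and $|D|\leq1$. Moreover, $\sum_{x\in V}D(nx)=0$ for every $n\geq1$. Indeed, multiplication by $n$ permutes $V$ if $n$ is prime to $N$, and otherwise its image misses $W$. Define $F\colon V\to\RR$ by
\[
F(x):=2\pi^2\sum_{n\geq1}\frac{\mob(n)}{n^2}\,D(nx).
\]
Then $F$ is even, $\sum_xF(x)=0$, and $|F|\leq\pi^4/3<M:=33$. By M\"obius inversion,
\begin{equation}\label{E:Mobius}
\sum_{n\geq1}\frac{F(nx)}{n^2}=2\pi^2\sum_{k\geq1}\frac{D(kx)}{k^2}\sum_{d|k}\mob(d)=2\pi^2D(x).
\end{equation}
Our exponents are the Fourier coefficients of $F$. For each row vector $a\in(\ZZ/N\ZZ)^2$, set
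\begin{equation}\label{E:Fourier}
c_a:=\frac1{N^2}\sum_{x\in V}F(x)\,\zeta^{-ax},\qquad\text{so that}\qquad F(x)=\sum_ac_a\,\zeta^{ax}.
\end{equation}
The properties of $F$ show that $c_a=c_{-a}\in\RR$, that $c_0=0$ and that $|c_a|\leq M$.

For $A\in\GL_2(\ZZ/N\ZZ)$, replacing $\Omega$ by $A^{-1}\Omega$ replaces $F(x)$ by $F(Ax)$ and $c_a$ by $c_{aA^{-1}}$. This completes the proof of (a). It also reduces (b) to the case where $A=I$ and $e_1\notin\Omega$, which we now assume.

\subsection{The main term and the finite places}

Fix $t\in U_p$. Take logarithms in (\ref{E:Siegel}) and use $c_{-a}=c_a$ to combine the two products. We obtain
\[
\frac1{12N}\sum_{a\in\Lambda}c_a\log|u_a(t)|_p=\bigg(\frac12\sum_{r,s=0}^{N-1}c_{(r,s)}B_2(r/N)\bigg)\log|t|_p^N+E,
\]
where
\begin{equation}\label{E:error}
E:=\sum_{s=1}^{N-1}c_{(0,s)}\log|1-\zeta^s|_p+2\sum_{m\geq1}\sum_{s=0}^{N-1}c_{(m,s)}\log|1-\zeta^st^m|_p.
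\end{equation}
For $0\leq y\leq1$, we have the Fourier series $B_2(y)=\pi^{-2}\sum_{n\geq1}n^{-2}\cos(2\pi ny)$. So by (\ref{E:Fourier}) and (\ref{E:Mobius}),
\[
\frac12\sum_{r,s=0}^{N-1}c_{(r,s)}B_2(r/N)=\frac1{2\pi^2}\sum_{n\geq1}\frac{F(ne_1)}{n^2}=D(e_1)=-\delta.
\]
Thus (b) amounts to the inequality $|E|\leq\varepsilon_p$.

If $p$ is finite, then the terms of (\ref{E:error}) with $m\geq1$ vanish. The numbers $|1-\zeta^s|_p$ with $1\leq s<N$ are at most $1$ and have product $|N|_p$. Hence $|E|\leq M\log|N|_p^{-1}=\varepsilon_p$.

\subsection{The infinite place}\label{SS:infinite}

Let $p=\infty$. Write $F(l,k)$ for the value of $F$ at the column vector with entries $l$ and $k$. By (\ref{E:Fourier}), we have
\[
\gamma_{m,k}:=\sum_{s=0}^{N-1}c_{(m,s)}\zeta^{sk}=\frac1N\sum_{l=0}^{N-1}F(l,k)\,\zeta^{-ml}.
\]
In particular, $|\gamma_{m,k}|\leq M$ and $\gamma_{0,k}$ is real. Now expand (\ref{E:error}) using $\log|1-z|=-\re\sum_{k\geq1}z^k/k$, which holds for $|z|\leq1$, $z\neq1$. The part with $m\geq1$ converges absolutely, so
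\[
E=-\sum_{k\geq1}\frac{\theta_k}k,\qquad\text{where}\qquad\theta_k:=\gamma_{0,k}+2\re\sum_{m\geq1}\gamma_{m,k}\,t^{mk}.
\]
We cut the series at $k=N$, as in the usual estimate for a Dirichlet $L$-function at $1$.

For $k<N$, we use the Poisson kernel $\kappa(z):=1+2\re\sum_{m\geq1}z^m=(1-|z|^2)/|1-z|^2$, which is positive for $|z|<1$. The formula for $\gamma_{m,k}$ gives $\theta_k=\frac1N\sum_lF(l,k)\,\kappa(\zeta^{-l}t^k)$. Therefore,
\[
|\theta_k|\leq\frac MN\sum_{l=0}^{N-1}\kappa(\zeta^{-l}t^k)=M\kappa(t^{Nk})\leq M\,\frac{1+\rho}{1-\rho}<1.01M,
\]
and the terms with $k<N$ contribute at most $1.01M(1+\log N)$ to $|E|$.

For $k\geq N$, we have $|\theta_k-\gamma_{0,k}|\leq2M|t|^k/(1-\rho)$. Grouping the $k$ into blocks of length $N$ shows that $\sum_{k\geq N}|t|^k/k\leq\sum_{n\geq1}\rho^n$, and so
\[
\sum_{k\geq N}\frac{|\theta_k-\gamma_{0,k}|}k\leq\frac{2M\rho}{(1-\rho)^2}<0.01M.
\]
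The sequence $\gamma_{0,k}$ has period $N$, and its sum over a period is $\frac1N\sum_xF(x)=0$. Any sum of consecutive terms therefore has absolute value at most $MN/2$. By partial summation, $|\sum_{k\geq N}\gamma_{0,k}/k|\leq M/2$.

Adding the three contributions and using $N\geq3$, we conclude that
\[
|E|\leq M(1.01\log N+1.52)\leq2.5M\log N\leq\varepsilon_\infty.
\]
This proves (b). \qed

\begin{thebibliography}{Zyw24}

\bibitem[BP11]{BP}
Yu.~Bilu and P.~Parent, \emph{Runge's method and modular curves}, Int. Math. Res. Not. IMRN (2011), no.~9, 1997--2027. arXiv:0907.3306.

\bibitem[Bou89]{Bou}
N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer-Verlag, Berlin, 1989.

\bibitem[Bru05]{Bru05}
F.~Brunault, \emph{\'Etude de la valeur en $s=2$ de la fonction $L$ d'une courbe elliptique}, Ph.D. thesis, Universit\'e Paris~7, 2005. arXiv:math/0602186.

\bibitem[Bru26]{Bru26}
F.~Brunault, \emph{Bernoulli determinants and cuspidal subgroups}, 2026. arXiv:2607.13536.

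\bibitem[Hec27]{Hecke}
E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 199--224.

\bibitem[KL81]{KL}
D.~S.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren der mathematischen Wissenschaften, vol.~244, Springer-Verlag, New York, 1981.

\bibitem[Shi94]{Shi}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, Princeton, NJ, 1994. Reprint of the 1971 original.

\bibitem[Sil94]{Sil}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Mathematics, vol.~151, Springer-Verlag, New York, 1994.

\bibitem[Zyw24]{Zyw}
D.~Zywina, \emph{Improved bounds for integral points on modular curves using Runge's method}, 2024. arXiv:2403.14904.

\end{thebibliography}

\end{document}
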